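# Model-Free Learning of ω-Regular Objectives in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one learning algorithm for all ω-regular objectives in all finite Markov decision processes (MDPs). It needs no information about the dynamics and stores a constant number of logarithmic-length numbers per state–action pair. Almost surely, it eventually outputs only optimal strategies. It becomes near-optimal in time polynomial in the size of the problem, the inverse accuracy, and the time needed to observe each relevant transition once. With a generative model, this last quantity is at most the inverse of the least transition probability. No mixing time, recurrence time or effective horizon enters the bound. The same result holds for average reward in arbitrary multichain MDPs.

## 1. Introduction

Hahn, Perez, Schewe, Somenzi, Trivedi and Wojtczak [1] reduced ω-regular objectives to rewards, so that model-free reinforcement learning could be applied to them. Their reduction is correct only when a parameter exceeds a threshold that depends on the unknown MDP. Even with a correct parameter, Q-learning can take exponential time on MDPs that are easy to explore (Section 2). This leaves a basic question: can ω-regular objectives be learned without a model, without prior knowledge, and efficiently?

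Following [14], we understand *model-free* as a restriction on memory. With $m$ state–action pairs, the learner may keep $O(m)$ numbers, as Q-learning does. We also require these numbers to have logarithmic length, so that a model cannot be encoded in their digits.

### Best previous results

No sample bound can depend on size, accuracy and confidence alone [4, 5], so some parameter of the environment must appear. The known positive results are as follows.

- **Reward reductions** [1, 2, 3] are model-free, but need environment-dependent parameters.
- **Parameter-free convergence** was proved by Le et al. [6], using a reward machine that records the transitions seen, and by Palasamudram et al. [7], who store a model. Neither gives a polynomial bound.
- **Parameter-free, model-free convergence** was recently proved by Chang and Bansal [12]. Their result is asymptotic and covers reachability in MDPs without non-terminal end components.
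- **Polynomial bounds.** The algorithm of Perez, Somenzi and Trivedi [8] stores a model and is polynomial in a recurrence time that it must be told. That of Voloshin et al. [11] stores a model and depends on ergodicity and hitting-cost parameters.
- **Given the least transition probability** $p_{\min}$, the methods of [9, 10] have bounds exponential in the number of states. These include the delayed Q-learning method of [9].
- **For average reward**, model-free bounds depend on a mixing time or bias span; see [13].

Recurrence times, mixing times and spans can be exponential in the number of states even when $p_{\min}=1/2$.

### What is new

Theorem 1 gives a learner that is at once model-free, parameter-free and polynomial, with no structural assumption on the MDP. To our knowledge, no model-free bound polynomial in $m$ and $1/p_{\min}$ was known, even for reachability with a generative model and known $p_{\min}$. The proof has two components of independent interest.

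**An actor with logarithmic dependence on the horizon (Theorem 3).** We add the logarithmic barrier of the occupancy measure to the objective. Fixed-step coordinate ascent on softmax parameters then solves a $\gamma$-discounted MDP, from a uniform start, in $O\big(m^2\log\frac{m}{(1-\gamma)\varepsilon}\big)$ updates.

For comparison, the standard policy-gradient and mirror-descent bounds are polynomial in $1/(1-\gamma)$ [15, 17], and unregularized softmax gradient ascent can take exponential time [16]. Logarithmic dependence was known for interior-point methods, which take Newton steps on the full linear program [18].

**A critic with logarithmic dependence on the horizon (Theorem 6).** We measure temporal-difference errors on the cuts of a maximum-weight spanning tree. This turns policy evaluation into a linear system whose condition number does not depend on the horizon. Occupancies can then be learned to relative accuracy in linear memory.

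**Scope.** Our polynomials have high degree, and we make no claim of practicality. With unrestricted memory and a generative model, a bound polynomial in $1/p_{\min}$ can be derived from known perturbation bounds [19] and linear programming. We do not claim that statistical fact as new.

## 2. Setting and main theorem

**Environment.** The environment $M$ is a finite MDP with known states $S$, known available actions, initial state $s_0$, and unknown probabilities $P(s'\mid s,a)$. A *transition* is a triple $(s,a,s')$ of positive probability. We treat both standard forms of access.

- *Generative:* a call names $(s,a)$ and returns a sampled successor.
- *Episodic:* a call either plays an action at the current state or resets to $s_0$.

**Objective.** States carry known labels. The objective is given by a complete parity automaton with priorities on transitions. A run accepts if the least priority seen infinitely often is even. Büchi automata are the case of priorities $0$ and $1$.

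The *product* has states $(s,q)$. An action at $(s,q)$ consists of an action at $s$ and an automaton transition from $q$ on the label of $s$. It inherits the priority of that transition. Let the product have $n$ states and $m$ state–action pairs. We may assume that the priorities lie in $\{0,\dots,m\}$. Note that $M$ has at most $m^2$ transitions.

A *positional* strategy $\sigma$ chooses one action at each product state. Let $\mathrm{val}_M(\sigma)$ be its acceptance probability from the initial state. Using the automaton as memory, $\sigma$ satisfies the objective in $M$ with at least this probability.

We assume that the automaton is *good for MDPs*: $\max_\sigma\mathrm{val}_M(\sigma)$ equals the optimal satisfaction probability over all strategies of $M$. This holds for deterministic parity automata, since parity MDPs have optimal positional strategies [26]. It also holds for the limit-deterministic automata of [1, Theorem 2]. Each class captures all ω-regular objectives.

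We also allow the objective to be the long-run average of known rewards $r(s,a)\in[0,1]$. In that case the product is $M$ itself and $\mathrm{val}_M(\sigma)$ is the expected average reward. Positional strategies are again optimal [24].

### The resolution time

The *cost* of a transition is the infimum, over all procedures starting at $s_0$, of the expected number of calls until it is observed. The procedure may know $M$, and the cost may be infinite.

A *$\tau$-pruning* of $M$ is obtained by deleting any set of transitions of cost greater than $\tau$ and renormalizing. An action that loses all its transitions becomes a self-loop.

**Definition.** For $\varepsilon\ge0$, the *resolution time* $\tau_\varepsilon$ is the least integer $\tau\geq1$ such that
$$|\mathrm{val}_{M'}(\sigma)-\mathrm{val}_M(\sigma)|\le\varepsilon$$
for every $\tau$-pruning $M'$ and every positional $\sigma$.

The inequality then holds for all larger $\tau$ as well. Also, $\tau_\varepsilon\le\tau_0$.

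**Theorem 1.** For either form of access there is a learner with the following properties on every finite MDP. It is given only the states, the actions and the objective, and it maintains a current positional strategy.

1. In its first $t$ computation steps it uses $O(m\log(m+t))$ bits of working memory.
2. For all $\varepsilon,\delta\in(0,1)$, with probability at least $1-\delta$, its strategy is $3\varepsilon$-optimal at all times after
$$\mathrm{poly}\big(m,\ \tau_\varepsilon,\ 1/\varepsilon,\ \log(1/\delta)\big)$$
calls and computation steps.
3. Almost surely, its strategy is exactly optimal from some time on.

Within the same bounds, the value of any given positional strategy can be estimated to within $2\varepsilon$.

The next proposition compares $\tau_\varepsilon$ with the usual parameters. Let $d(s)$ be the least expected number of episodic calls, resets allowed, needed to reach $s$ from $s_0$. Let $D$ be the largest finite value of $d$.

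**Proposition 2.**

1. With generative access, $\tau_0\le\lceil1/p_{\min}\rceil$. With episodic access, $\tau_0\le\lceil(D+2)/p_{\min}\rceil$.
2. Consider a parity objective. Suppose that under every positional strategy, with probability at least $1-\varepsilon$, the first $T$ steps cover some bottom strongly connected component (BSCC) in two successive rounds. Then $\tau_{2\varepsilon}\le\lceil m^2(T+1)/\varepsilon\rceil$.
3. If $\tau_\varepsilon\ge2$, there are a pruning $M'$ and a positional $\sigma$ with the following property. Any algorithm that makes at most $t$ calls, and estimates the value of $\sigma$ within $\varepsilon/2$ with probability at least $2/3$ on both $M$ and $M'$, has $t+1\ge(\tau_\varepsilon-1)/(3m^2)$.

The time $T$ in part 2 is the recurrence time of [8], reading "twice" there as two successive rounds. Part 3 shows that, for evaluating strategies, Theorem 1 is optimal on every instance, up to a polynomial and a constant factor in $\varepsilon$. This holds even against learners with unlimited memory.

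For finding good strategies we claim only worst-case necessity. Choosing between two apparently safe actions, one of which fails with probability $p$, takes $\Omega(1/p)$ calls [4], and there $\tau_0=O(1/p)$.

*Proof.* (1) With generative access the cost of a transition is $1/P(s'\mid s,a)$. With episodic access, repeat "reset, go to $s$, play $a$". This bounds the cost of every transition at a reachable state by $(D+2)/p_{\min}$. Transitions at unreachable states do not affect values.

For the other parts, suppose a procedure with at most $t$ calls observes a given transition with probability $q$. Repeating it shows that the transition has cost at most $(t+1)/q$. So the procedure observes some transition of cost greater than $\tau$ with probability at most $m^2(t+1)/\tau$. Pruning does not lower the probability of a retained transition. Hence executions on $M$ and on a $\tau$-pruning $M'$ can be coupled to agree until $M$ returns a deleted transition.

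(2) Run $\sigma$ for $T$ steps under this coupling. With probability at least $1-2\varepsilon$, both runs cover the same BSCC of the original chain twice, using only retained transitions. On this event the set is still strongly connected in the pruned chain. It is also still closed, since the chosen action at each of its states retains a transition. The two runs then almost surely have the same outcome.

(3) Some $(\tau_\varepsilon-1)$-pruning changes the value of some $\sigma$ by more than $\varepsilon$. The algorithm's output distributions on the two MDPs must then have total variation distance at least $1/3$. The coupling bounds this distance by $m^2(t+1)/(\tau_\varepsilon-1)$. ∎

**An exponential separation.** We use a slow chain of the kind studied in [25]. For $i<k$, state $c_i$ moves to $c_{i+1}$ or to $c_0$, each with probability $1/2$. The state $c_k$ is absorbing and accepting. At $s_0$, action $a$ leads to $c_0$. Action $b$ leads to a rejecting sink with probability $1/2$, and otherwise to a uniformly random $c_i$.

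The two actions have values $1$ and $1/2$. Action $b$ makes every transition cheap to observe, so $\tau_0=O(k)$ under both forms of access. Theorem 1 is therefore polynomial in $k$.

Under $a$, however, $c_k$ is reached within $t$ steps with probability at most $t2^{-k}$, so the recurrence time is exponential. For every parameter in the reduction of [1], $t$ sweeps of value iteration from zero give $a$ a value of at most $t2^{-k}$. The same bound holds for the expected estimate of synchronous Q-learning with a deterministic step-size sequence in $[0,1]$. Indeed, updates are affine on the chain, so this expectation is a convex combination of value iterates.

**Arithmetic conventions.** In a computation with polynomial time bound $Z$, a *register* has $O(\log Z)$ bits. Polynomially bounded numbers are held in fixed point. Positive numbers in $[2^{-\mathrm{poly}(Z)},2^{\mathrm{poly}(Z)}]$ are held in floating point.

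Sums, products and quotients of positive numbers, and exponentials of polynomially bounded numbers, can then be computed to any fixed inverse-polynomial relative error. Logarithms can be computed to such absolute error. We only ever subtract polynomially bounded numbers, and there we need only absolute accuracy. A routine is aborted if it exceeds its time bound or overflows, so resource bounds also hold on failure events.

## 3. The actor

A *terminating MDP* has $n$ states $V$ and $m$ state–action pairs $E$. Pair $e$ belongs to state $s_e$ and has successor distribution $P_e$. The following data are known:

- stopping probabilities $\lambda(e)\in[2^{-L},1/2]$, where $L$ is an integer;
- payoffs $r(e)\in[0,1]$;
- a start distribution $\rho$ with $\rho(s)\ge1/N$ for every $s$.

When $e$ is played, the episode stops with probability $\lambda(e)$ and pays $r(e)$. Otherwise it moves according to $P_e$. Constant $\lambda=1-\gamma$ gives normalized discounted reward.

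For a stationary randomized policy $\pi$, let $x_\pi(s)$ be the expected number of visits to $s$. Put $x_\pi(e)=x_\pi(s_e)\pi(e)$. This *occupancy measure* satisfies
$$\sum_{e:s_e=s}x(e)=\rho(s)+\sum_e x(e)(1-\lambda(e))P_e(s)\qquad(s\in V).\tag{1}$$
Conversely, a nonnegative solution of (1) is the occupancy measure of the policy that plays in proportion to it. This is because (1) has a unique solution for each fixed policy.

Summing (1) gives $\sum_e x(e)\lambda(e)=1$, so $x(e)\le2^L$. The expected payoff is
$$J(\pi)=\sum_e x_\pi(e)\lambda(e)r(e)\in[0,1].$$
Let $J^*$ be its maximum.

For $\theta\in\mathbb R^E$, let $\pi_\theta$ play $e$ with probability proportional to $\exp\theta_e$ among the pairs at $s_e$. Define
$$\Phi_\mu(\theta)=\frac{J(\pi_\theta)}{\mu}+\sum_{e\in E}\ln x_{\pi_\theta}(e),\qquad h=\frac1{8m}.$$
The second term is the usual logarithmic barrier of the linear program with constraints (1).

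**The actor.** Start with $\theta=0$. For $\mu=1,\frac12,\dots,2^{-I}$, run the following phase.

> Scan the pairs $e$. For each, estimate $\Phi_\mu(\theta+h\mathbf 1_e)-\Phi_\mu(\theta)$ to within $h/8$. If an estimate is at least $h/4$, add $h$ to $\theta_e$ and restart the scan. End the phase when a whole scan makes no update.

**Theorem 3.** The actor makes at most $64m^2\big(2I+2+L+\ln(mN)\big)$ updates. It ends with $J(\pi_\theta)\ge J^*-m2^{-I}$.

**Lemma 4.** If $\partial_e\Phi_\mu(\theta)\le1$ for all $e$, then $J(\pi_\theta)\ge J^*-m\mu$.

*Proof.* Write $\pi=\pi_\theta$ and $x=x_\pi$. Fix the per-step reward $R(f)=\lambda(f)r(f)+\mu/x(f)$. Let $W(s)$ be the expected total $R$-reward from $s$ under $\pi$, and put
$$A(f)=R(f)+(1-\lambda(f))P_f\cdot W-W(s_f).$$
At every state $s$ we have $\sum_{f:s_f=s}\pi(f)A(f)=0$. By (1), every occupancy measure $x'$ satisfies
$$\sum_f x'(f)R(f)=\rho\cdot W+\sum_f x'(f)A(f).\tag{2}$$
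Taking $x'=x$ gives $\rho\cdot W=J(\pi)+m\mu$.

Differentiate (2) along $x'=x_{\pi_\theta}$, keeping $R$, $W$ and $A$ fixed. This gives
$$\mu\,\partial_e\Phi_\mu=\sum_fR(f)\,\partial_ex(f)=\sum_fA(f)\,\partial_ex(f)=x(e)A(e).$$
The last equality uses $x(f)=x(s_f)\pi(f)$, the zero mean of $A$ at each state, and $\partial_e\pi(f)=\pi(f)(\mathbf 1_{f=e}-\pi(e))$ for $s_f=s_e$.

The hypothesis therefore says that $A(e)\le\mu/x(e)$ for all $e$. By (2), every policy $\pi'$ satisfies
$$J(\pi')=\rho\cdot W+\sum_fx_{\pi'}(f)\Big(A(f)-\frac{\mu}{x(f)}\Big)\le J(\pi)+m\mu.\qquad∎$$

**Lemma 5.** If $\partial_e\Phi_\mu(\theta)>1$, then $\Phi_\mu(\theta+h\mathbf 1_e)\ge\Phi_\mu(\theta)+h/2$.

*Proof.* The state $s=s_e$ has at least two actions, since otherwise the derivative is zero. Modify $\pi_\theta$ at $s$ in two ways: play $e$ surely, or condition on not playing $e$. Let $x^1$ and $x^0$ be the respective occupancy measures.

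For $\omega\in(0,1)$, the mixture $\omega x^1+(1-\omega)x^0$ solves (1). Its policy agrees with $\pi_\theta$ away from $s$. At $s$ it plays $e$ with odds $\omega x^1(s):(1-\omega)x^0(s)$, and keeps the proportions among the other actions. Hence, for a constant $c$,
$$x_{\pi_{\theta+t\mathbf 1_e}}=\omega(t)x^1+(1-\omega(t))x^0,\qquad \omega(t)=\frac{\exp(t+c)}{1+\exp(t+c)}.$$

Write $\Phi_\mu(\theta+t\mathbf 1_e)=j(t)+b(t)$, where $j$ is the payoff term and $b$ is the barrier.

The function $j$ is affine in $\omega$, and $|(\ln\omega')'|=|1-2\omega|\le1$. So for $t\ge0$, the derivative $j'(t)$ equals $j'(0)$ times a factor in $[\exp(-t),\exp t]$.

Each summand of $b$ has the form
$$\ln\big(x^1(f)\exp(t+c)+x^0(f)\big)-\ln\big(1+\exp(t+c)\big).$$
Both logarithms have first derivative in $[0,1]$ and second derivative in $[0,1/4]$. Thus $|b'|\le m$ and $|b''|\le m/4$.

Let $0\le t\le h$. If $j'(0)>2m$, then $j'(t)+b'(t)\ge2m\exp(-1/8)-m\ge1/2$. Otherwise $|j'(0)|\le2m$, because $j'(0)>1-m$. In that case
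$$j'(t)+b'(t)\ge1-2m(\exp h-1)-mh/4\ge1-3mh-mh/4>1/2.$$
Integrating over $[0,h]$ proves the lemma. ∎

*Proof of Theorem 3.* Every update raises $\Phi_\mu$ by at least $h/8$. When a phase ends, every true gain is below $3h/8$. Lemmas 5 and 4 then give $J\ge J^*-m\mu$.

Consequently each phase starts with $J\ge J^*-2m\mu$; for the first phase this is trivial. So $J/\mu$ rises by at most $2m$ in any phase.

The barrier term does not depend on $\mu$. It starts at no less than $-m\ln(mN)$ and never exceeds $mL$. The gains of all updates therefore sum to at most $2m(I+1)+mL+m\ln(mN)$. Divide by $h/8=1/(64m)$. ∎

## 4. The critic

The actor needs occupancies to *relative* accuracy. Simulating episodes is too slow, since they may last about $2^L$ steps and $L$ will be polynomially large.

**Theorem 6.** Suppose we can sample from each $P_e$, and all nonzero entries of $P$ are at least a given $p$. Let $\pi$ be a stationary policy whose probabilities are available in floating point. With probability at least $1-\delta$, we can compute $\hat x$ with
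$$|\hat x(s)/x_\pi(s)-1|\le\eta\quad\text{for all }s,$$
using $O(m)$ registers and $\mathrm{poly}(m,N,L,1/p,1/\eta,\log(1/\delta))$ samples and time.

We assume $\eta\le1/2$. The proof combines three ideas with known antecedents: lowering the stopping probability while rescaling by the current estimate [20], spanning-tree preconditioning (Vaidya; see also [21]), and gradient temporal-difference updates [22]. The key new estimate is Lemma 8.

### 4.1 Doubling the horizon

Let $\lambda_j(e)=\max(\lambda(e),2^{-j})$. Let $x_j$ be the state occupancy of $\pi$ with these stopping probabilities. Thus $x_0=\rho$ and $x_L=x_\pi$.

**Lemma 7.** For $1\le j\le L$, we have $x_{j-1}\le x_j\le(N+1)x_{j-1}$ entrywise.

*Proof.* Put $K_j(s,s')=\sum_{e:s_e=s}\pi(e)(1-\lambda_j(e))P_e(s')$. As row vectors, $x_j=\rho(I-K_j)^{-1}$. Therefore
$$x_j=(\rho+\nu)(I-K_{j-1})^{-1},\qquad \nu=x_j(K_j-K_{j-1})\ge0.$$
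Since $\lambda_{j-1}-\lambda_j\le\lambda_j$, the total mass of $\nu$ is at most $\sum_ex_j(s_e)\pi(e)\lambda_j(e)=1$. Hence $\nu\le N\rho$. The matrix $(I-K_{j-1})^{-1}$ is nonnegative, and the claim follows. ∎

We estimate $x_1,\dots,x_L$ in turn. Fix a level $j\ge1$ and drop the subscript. By Lemma 7, the estimate $y$ from the preceding level satisfies
$$z^*(s):=x(s)/y(s)\in[1/C,\,C],\qquad C=4N.$$
It remains to compute $z^*$ to small absolute error.

### 4.2 A well-conditioned system

Form an undirected multigraph on $V$ and a new root $o$, with the following edges:

- an edge $\{o,s\}$ of weight $\rho(s)$, for each $s$;
- an edge $\{s_e,s'\}$ of weight $y(s_e)\pi(e)$, whenever $\pi(e)P_e(s')>0$ and $s'\ne s_e$.

Round each weight up, by a factor of at most $2$, to a floating-point number. For nonempty $U\subseteq V$, let $w(U)$ be the largest weight of an edge with exactly one end in $U$. The root edges ensure that $w(U)\ge1/N$.

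We can find a maximum-weight spanning tree in $O(m)$ registers without storing this graph. Start with the star at $o$. Draw $\lceil p^{-1}\ln(mn/\delta')\rceil$ successors of each pair. Insert each observed edge, and delete a lightest edge on the resulting cycle. This maintains a maximum-weight spanning tree of the edges seen so far. With probability at least $1-\delta'$, every edge is seen.

Root the tree at $o$. For $v\in V$, let $U_v$ consist of $v$ and its descendants, and let $w_v$ be the weight of the edge from $v$ to its parent. Maximality of the tree gives $w(U_v)=w_v$.

For $z\in\mathbb R^V$, define the net outflow from $U$ by
$$\mathrm{net}_U(z)=\sum_{s\in U}z(s)y(s)\big(1-K(s,U)\big)-\sum_{s\in V\setminus U}z(s)y(s)K(s,U).$$
It is additive in $U$, that is, $\mathrm{net}_U=\sum_{s\in U}\mathrm{net}_{\{s\}}$. Equation (1) gives $\mathrm{net}_U(z^*)=\rho(U)$.

Define an $n\times n$ matrix $B$ and a vector $c$ by
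$$(Bz)(v)=\frac{\mathrm{net}_{U_v}(z)}{w_v},\qquad c(v)=\frac{\rho(U_v)}{w_v}.$$
Then $Bz^*=c$ and $0\le c\le N$. The matrix $B$ is never stored.

**Lemma 8.** For all $z\in\mathbb R^V$, we have $\|Bz\|_2\ge\kappa\|z\|_2$, where $\kappa=p/(4C^2n^3)$.

*Proof.* Let $z\neq0$ and put $u(s)=z(s)/z^*(s)$, so that $z(s)y(s)=u(s)x(s)$. Changing sign if necessary, assume that $\max_su(s)=\|u\|_\infty$.

Sort $0$ together with the positive values of $u$. Two consecutive values differ by at least $\|u\|_\infty/n$. So there are $a\ge0$ and a nonempty $U\subseteq V$ such that $u\ge a+\|u\|_\infty/n$ on $U$ and $u\le a$ elsewhere.

Let $F$ be the true flow out of $U$, including stopping. By (1), it equals the flow into $U$:
$$F=\sum_{s\in U}x(s)(1-K(s,U))=\rho(U)+\sum_{s\in V\setminus U}x(s)K(s,U).$$
It follows that
$$\mathrm{net}_U(z)\ge\Big(a+\frac{\|u\|_\infty}{n}\Big)F-a\big(F-\rho(U)\big)\ge\frac{\|u\|_\infty F}{n}.\tag{3}$$

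Consider an edge of weight $w(U)$ crossing $U$. If it is a root edge, then $F\ge w(U)/2$. Otherwise it comes from a pair $e$ and a successor $s'$. It then contributes $x(s_e)\pi(e)(1-\lambda(e))P_e(s')$ to one of the two expressions for $F$, and $x(s_e)\pi(e)\ge w(U)/(2C)$. In both cases,
$$F\ge\frac{p\,w(U)}{4C}.\tag{4}$$

Telescoping along paths to the root gives
$$\mathbf 1_U=\sum_{v\in V}\big(\mathbf 1_U(v)-\mathbf 1_U(\mathrm{parent}(v))\big)\mathbf 1_{U_v}.$$
The nonzero coefficients are $\pm1$. They belong to tree edges crossing $U$, and these have $w_v\le w(U)$. Additivity therefore gives
$$\mathrm{net}_U(z)\le n\,w(U)\,\|Bz\|_\infty.\tag{5}$$

When we combine (3), (4) and (5), the scale $w(U)$ cancels, leaving $\|Bz\|_\infty\ge p\|u\|_\infty/(4Cn^2)$. Finally, $\|u\|_\infty\ge\|z\|_2/(Cn)$. ∎

### 4.3 Solving the system from samples

A *sweep* draws one successor $s'_e$ for each pair $e$. Each sample defines a vector of scaled temporal-difference errors:
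$$g_e(v)=\frac{y(s_e)\pi(e)}{w_v}\Big[\mathbf 1_{U_v}(s_e)-(1-\lambda(e))\mathbf 1_{U_v}(s'_e)\Big].$$
Put $\hat Bz=\sum_eg_e\,z(s_e)$. Then $\mathbb E\hat B=B$.

We claim that $|g_e(v)|\le CN$. This is clear if $\pi(e)=0$. Otherwise there are three cases.

- If neither $s_e$ nor $s'_e$ lies in $U_v$, then $g_e(v)=0$.
- If exactly one does, the edge crosses $U_v$. So $y(s_e)\pi(e)\le w_v$ and $|g_e(v)|\le1$.
- If both do, the bracket equals $\lambda(e)$. Here $y(s_e)\pi(e)\lambda(e)\le Cx(e)\lambda(e)\le C$, and $w_v\ge1/N$.

Thus $\|\hat B\|_2$ and $\|B\|_2$ are at most $\Gamma=CNmn$. The bracket is one of $0$, $1$, $-(1-\lambda(e))$ and $\lambda(e)$, so $g_e(v)$ is computed by cases without cancellation.

Products with $\hat B$ and $\hat B^{\top}$ are accumulated in $O(m)$ registers, and each sample is discarded after use. By Hoeffding's inequality, averaging polynomially many sweeps estimates the product of $B$ or $B^\top$ with a polynomially bounded vector to any inverse-polynomial accuracy. The number of sweeps is logarithmic in the inverse failure probability.

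Set $\xi=\eta\kappa^2/(12C\Gamma^2)$ and start from $z=0$. Repeat the following steps, with errors measured in Euclidean norm.

1. Compute an estimate $f$ of $Bz-c$ to within $\xi$.
2. From fresh sweeps, compute an estimate $f'$ of $B^\top f$ to within $\xi$.
3. Replace $z$ by $z-f'/\Gamma^2$, with rounding error at most $\xi$.

One iteration multiplies $z-z^*$ by $I-B^\top B/\Gamma^2$ and adds an error of norm at most $3\xi$. By Lemma 8, this symmetric matrix has spectrum in $[0,1-\kappa^2/\Gamma^2]$. After $i$ iterations,
$$\|z-z^*\|_2\le(1-\kappa^2/\Gamma^2)^i\,Cn+\eta/(4C).$$
In particular, $z$ and $f$ stay polynomially bounded as long as the estimates succeed.

After $\lceil(\Gamma/\kappa)^2\ln(4C^2n/\eta)\rceil$ iterations, the error is at most $\eta/(2C)$. Since $z^*\ge1/C$, the number $y(s)z(s)$ approximates $x(s)$ with relative error at most $\eta/2$. After rounding to floating point, the relative error is at most $\eta$.

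A union bound over the polynomially many estimates and the $L$ trees completes the proof of Theorem 6. ∎

**Corollary 9.** Under the sampling assumptions of Theorem 6, with probability at least $1-\delta$ we can find a positional $\sigma$ with $J(\sigma)\ge J^*-\varepsilon$. This takes $O(m)$ registers and $\mathrm{poly}(m,N,L,1/p,1/\varepsilon,\log(1/\delta))$ samples and time.

*Proof.* Run the actor with $I=\lceil\log_2(2m/\varepsilon)\rceil$. Each $\theta_e$ is $h$ times a polynomially bounded counter.

Occupancies with relative error $\eta$ give $J$ to within $\eta$ and each $\ln x(e)$ to within $2\eta$. So $\eta=h\mu/(100m)$ gives $\Phi_\mu$ to within $h/16$, including rounding. By Theorem 3, polynomially many calls to the critic produce a policy $\pi$ with $J(\pi)\ge J^*-\varepsilon/2$.

To make $\pi$ positional, fix a state $s$. For each pair $e$ at $s$, let $\pi^e$ be $\pi$ modified to play $e$ there. Mix the measures $x_{\pi^e}$ with weights proportional to $\pi(e)/x_{\pi^e}(s)$. The mixture solves (1) and has policy $\pi$, so it equals $x_\pi$. Hence $\max_eJ(\pi^e)\ge J(\pi)$.

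Estimate each $J(\pi^e)$ to within $\varepsilon/(4n)$, and keep the policy with the best estimate. Doing this at each state in turn loses at most $\varepsilon/2$ in total. A union bound covers all calls to the critic. ∎

## 5. From long-run objectives to terminating MDPs

We use a quantitative form of the reductions in [1, 2, 3]. Let $0<\alpha\le1/2$.

- For a parity objective, a pair of priority $c$ gets $\lambda=\alpha^{c+1}$. Its payoff is $1$ if $c$ is even and $0$ otherwise.
- For average reward, every pair gets $\lambda=\alpha$ and keeps its reward as its payoff.

For Büchi objectives, this is the augmented MDP of [1] with $\zeta=1-\alpha$, together with a much weaker discount on non-accepting steps.

**Lemma 10.** Suppose all nonzero transition probabilities are at least $p$, and put $H=np^{-n}$. For every positional $\sigma$, the expected payoff from the initial state differs from $\mathrm{val}(\sigma)$ by at most $2\alpha H$.

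*Proof.* A reachable set is reached within $n-1$ steps with probability at least $p^{n}$. So the expected time to enter a BSCC is at most $H$. Inside a BSCC, the expected number of steps up to and including a step from any specified state is also at most $H$.

Generate the infinite run first, and then toss an independent stopping coin at each step. The probability of stopping before entering a BSCC is at most $\alpha H$. By the Markov property, it suffices to prove an error bound of $\alpha H$ for starts inside a BSCC.

*Parity.* Let $c$ be the least priority in the BSCC. Almost surely, the run accepts exactly when $c$ is even. The first successful coin at a priority-$c$ step occurs after at most $H/\alpha^{c+1}$ steps in expectation. Every other coin succeeds with probability at most $\alpha^{c+2}$. So another coin succeeds earlier with probability at most $\alpha H$. Otherwise the payoff agrees with acceptance.

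*Average reward.* Let $v(s)$ be the expected payoff from $s$. From any state $s$ of the BSCC, the episode reaches any other state $s'$ of it before stopping, except with probability at most $\alpha H$. Hence $|v(s)-v(s')|\le\alpha H$. The mean of $v$ under the stationary distribution is exactly the average reward of the BSCC. Every $v(s)$ is therefore within $\alpha H$ of that reward. ∎

The required $\alpha$ is exponentially small. This is harmless, because Corollary 9 depends only on its logarithm.

## 6. Exploration and pruning

We now remove the assumptions of generative access and of a known lower bound on transition probabilities. The first lemma uses a variant of delayed Q-learning [14].

**Lemma 11.** Given a target state $g$ and an integer $\tau$, there is an episodic procedure that uses $O(m)$ registers and $\mathrm{poly}(m,\tau)$ time. If $d(g)\le\tau$, it reaches $g$ with probability at least $3/4$.

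*Proof.* Treat reset as an extra action, so that there are at most $2m$ pairs. Put
$$\Delta=\tau+1,\qquad b=\lceil2\Delta^2\ln(128m^2\Delta)\rceil,\qquad T=32mb\Delta.$$
Keep a table $q(s,a)$, initially zero, and let $u(s)=\min_aq(s,a)$. For at most $T$ calls, and until $g$ is reached, do the following.

- Play an action $a$ minimizing $q(s,a)$, observe $s'$, and add $u(s')$ to an accumulator for $(s,a)$.
- When this accumulator holds a batch of $b$ terms, round their mean plus $1/4$ up to a multiple of $1/4$. Replace $q(s,a)$ by the result if it is larger, and clear the accumulator.

Let $\phi(s)$ be the optimal expected time to reach $g$ from $s$. Then $\phi(g)=0$, and $\phi\le\Delta$ because reset is available. By the Bellman equation, each $s\ne g$ has an action $a_s$ with
$$\phi(s)=1+\sum_{s'}P(s'\mid s,a_s)\phi(s').$$

Consider the first $T/b$ batches of successors of each pair $(s,a_s)$, drawn in advance. By Hoeffding's inequality, except with probability $32m^2\Delta\exp(-b/(2\Delta^2))\le1/4$, no batch mean of $\phi(s')$ exceeds its expectation by more than $1/2$.

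Assume this event. Induction gives $q(s,a_s)\le\phi(s)$ throughout. Hence $u\le\phi\le\Delta$, and all entries of $q$ are at most $2\Delta$.

Suppose $T$ calls fail to reach $g$. Let $X_i$ and $u_i$ be the state and the function $u$ before call $i$. Put
$$\Sigma=\sum_{i=1}^T\big(u_i(X_{i+1})-u_i(X_i)\big).$$
This sum telescopes apart from changes in $u$. Each $u(s)$ rises monotonically from $0$ to at most $\Delta$, so $\Sigma\ge-m\Delta$.

Now group the terms by batches. The value $u_i(X_i)$ is the table entry of the pair played, which is constant during its batch. A completed batch therefore contributes at most $b(q_{\rm new}-q_{\rm old})-b/4$. At most $2mb$ terms lie in unfinished batches, and each is at most $\Delta$. Thus
$$\Sigma\le4mb\Delta-(T-2mb)/4+2mb\Delta=-2mb\Delta+mb/2<-m\Delta.$$
This is a contradiction. ∎

The next lemma simulates a fixed pruning without storing it. It chooses a threshold far from all transition probabilities, an idea related to the shifting technique of Saks and Zhou [23]. This is the only place where individual probabilities are estimated. They are estimated one at a time and then forgotten.

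**Lemma 12.** Given integers $\tau,t\ge1$ and $\delta>0$, put $p=1/(4m\tau)$. There is a procedure using $O(m)$ registers and $\mathrm{poly}(m,\tau,t,\log(1/\delta))$ calls and time with the following properties.

- With probability at least $1-\delta/2$, its setup determines a $\tau$-pruning $M'$ whose nonzero probabilities are all at least $p$.
- Given such a setup, its answers to $t$ adaptive queries can be coupled to agree with a generative model of $M'$, except with probability $\delta/2$.

*Proof.* **Accessible states.** With generative access, put $R=S$. With episodic access, run Lemma 11 $O(\log(m/\delta))$ times for each target, resetting before each run. Let $R$ contain the targets reached in at least half of their runs.

With probability at least $1-\delta/4$, the set $R$ contains every $s$ with $d(s)\le\tau$, and every member of $R$ has success probability at least $1/4$ per run. For $s\in R$ we can then sample $P(\cdot\mid s,a)$ by repeating the navigation until it succeeds and playing $a$. By the Markov property, this is a fresh, exact sample.

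**A stable threshold.** Divide $[p,2p]$ into $m^2+1$ intervals of equal length $8\beta$. For each midpoint, estimate all $P(s'\mid s,a)$ with $s\in R$ to within $\beta$, one at a time. Accept the first midpoint $c$ that is at distance at least $3\beta$ from all its estimates.

Use enough samples that all estimates are accurate with probability at least $1-\delta/4$. There are at most $m^2$ nonzero probabilities, so some interval has none in its interior, and its midpoint passes the test. Any accepted midpoint is at distance at least $2\beta$ from all the true probabilities tested. From now on, a fresh estimate within $\beta$ decides correctly whether a given one of them exceeds $c$.

**The pruning.** Let $M'$ delete all transitions from states outside $R$, and all transitions of probability below $c$. Transitions of the first kind have cost at least $d(s)>\tau$. Those of the second kind have cost at least $1/P(s'\mid s,a)>\tau$. So $M'$ is a $\tau$-pruning, and its nonzero probabilities are at least $p$.

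**Queries.** Answer a query $(s,a)$ with $s$ if $s\notin R$. Otherwise draw a successor $s'$, and use fresh samples to test whether $P(s'\mid s,a)>c$. Return $s'$ if so, and repeat if not. The deleted mass is at most $2p|S|\le1/2$, so each attempt succeeds with probability at least $1/2$.

With correct tests and unlimited repetitions, this samples exactly from $M'$. Cap every repetition loop at logarithmic length, and give each test a sufficiently small error probability. A union bound yields the stated failure probabilities. Only $R$ and $c$ are kept between queries. ∎

## 7. Proof of Theorem 1

The learner works in stages $k=1,2,\dots$, reusing its memory. Stage $k$ has three steps.

1. Set up Lemma 12 with $\tau=k$, obtaining simulated access to a $k$-pruning $M'$. Here $p=1/(4mk)$. Because the automaton is known, this also gives generative access to the product with $M'$.
2. Form the terminating MDP of Section 5. Take $\alpha$ to be the largest power of $2$ with $2\alpha np^{-n}\le1/(8k)$. Let $\rho$ put mass $1-1/(8k)$ on the initial product state and spread the rest uniformly.
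3. Apply Corollary 9 with accuracy $1/(2k)$. Make its output $\sigma_k$ the current strategy. If the stage aborts, keep the preceding strategy.

We may take $N=8kn$ and $L=(m+1)\log_2(1/\alpha)=O(mn\log(4mk))$. So Corollary 9 makes $\mathrm{poly}(m,k)$ queries, and we use this bound for $t$ in Lemma 12. Choose the failure probabilities to sum to at most $2^{-k}$.

The stage takes $\mathrm{poly}(m,k)$ calls and time. It uses $O(m)$ registers of $O(\log(m+k))$ bits. The stage number never exceeds the elapsed time, so part 1 follows.

By Lemma 10 and the choice of $\rho$, every positional $\sigma$ satisfies
$$|J(\sigma)-\mathrm{val}_{M'}(\sigma)|\le\frac1{4k}.\tag{6}$$
If the stage succeeds, $\sigma_k$ is therefore $1/k$-optimal in $M'$. If also $k\ge\tau_\varepsilon$, then
$$\mathrm{val}_M(\sigma_k)\ge\max_\sigma\mathrm{val}_M(\sigma)-2\varepsilon-1/k.\tag{7}$$

Put $k_0=\max\{\tau_\varepsilon,\lceil1/\varepsilon\rceil,\lceil\log_2(2/\delta)\rceil\}$. All stages $k\ge k_0$ succeed with probability at least $1-2^{1-k_0}\ge1-\delta$. The first $k_0$ stages take $\mathrm{poly}(m,k_0)$ time. Together with (7), this proves part 2.

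By the Borel–Cantelli lemma, almost surely only finitely many stages fail. By Proposition 2, $\tau_0$ is finite, so (7) holds with $\varepsilon=0$ for all large $k$. There are only finitely many positional strategies. Hence a $1/k$-optimal one is exactly optimal once $k$ is large enough. This proves part 3.

To evaluate a given $\sigma$, replace step 3 by one application of Theorem 6 that estimates $J(\sigma)$ to within $1/(2k)$. By (6), a successful stage $k\ge k_0$ returns a number within $2\varepsilon$ of $\mathrm{val}_M(\sigma)$. ∎

If an upper bound on $\tau_\varepsilon$ is known, a single stage gives a terminating PAC algorithm. In particular, with a generative model and known $p_{\min}$, every ω-regular objective and every multichain average-reward objective can be learned in $\mathrm{poly}(m,1/p_{\min},1/\varepsilon,\log(1/\delta))$ time, using $O(m)$ numbers of logarithmic length.
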